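\documentclass[11pt,leqno]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Drig}{D^\dagger_{\mathrm{rig}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{btheorem}{Theorem}

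\begin{document}

\title{\textbf{A short proof of the reciprocity law for $(\varphi_L,\Gamma_L)$-modules over Lubin-Tate extensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove the abstract reciprocity law of Schneider and Venjakob, and with it the adjointness between the big exponential map of Berger and Fourquaux and the Lubin-Tate regulator map. A single explicit differential operator of infinite order constructs the action of the Robba ring of $\Gamma_L$ on the kernel of $\psi_L$ and reduces the reciprocity law to an integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

An explicit reciprocity law expresses a pairing of cohomological origin in terms of power series and residues. For crystalline representations over the cyclotomic tower the basic example is the law formulated by Perrin-Riou \cite{PR}, which Benois \cite{Ben}, Berger \cite{Be03} and Colmez \cite{Co10} have treated by means of $(\varphi,\Gamma)$-modules. Schneider and Venjakob \cite{SV} established its counterpart for a Lubin-Tate extension $L_\infty$ of a finite extension $L$ of $\Qp$, and Sano and Venjakob \cite{SaV} have since deduced Kato's explicit reciprocity law from it. In this article we give a short proof of the law of Schneider and Venjakob, in its full generality and without appeal to their intermediate results.

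Let $\pi$ be the prime element which defines $L_\infty$, let $q$ be the order of the residue field of $L$, and put $\Gamma=\Gal(L_\infty/L)\cong o_L^\times$. Fix a complete field $L\subseteq K\subseteq\Cp$. Let $\fY$ be either the variety $\fX$ of locally $L$-analytic characters of $o_L$ or the open unit disk $\bB$; in the second case $K$ is required to contain the Lubin-Tate period $\Omega$. We write $\cR=\cR_K(\fY)$ for the Robba ring of $\fY$ and $\cR_K(\Gamma)$ for that of the character variety of $\Gamma$. The following result is needed even to formulate the reciprocity law.

\begin{btheorem}[Theorem \ref{thm:action} and section \ref{sec:descent}]\label{A}
For any $L$-analytic $(\varphi,\Gamma)$-module $M$ over $\cR$ the action of $\Gamma$ on $M^{\psi=0}$ extends canonically to an action of $\cR_K(\Gamma)$. The resulting Mellin transform $\fM:\cR_K(\Gamma)\to\cR^{\psi=0}$ is bijective.
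\end{btheorem}

Put $\check M=\Hom_\cR(M,\Omega^1_\cR)$. By Theorem \ref{A} the residue pairing between $\check M$ and $M$ refines to an Iwasawa pairing
\[
\{\;,\;\}^0_{Iw}:\check M^{\psi=0}\times M^{\psi=0}\to\cR_K(\Gamma).
\]
Suppose that $M$ is attached to an $L$-analytic crystalline representation $W$ of $G_L$, and put $D=D_{cris,L}(W)$ and $\check D=D_{cris,L}(W^*(\chi_{LT}))$. With $t$ denoting the logarithm function on $\fY$, the comparison isomorphisms of \cite{KR} and \cite{BSX} identify $M[\frac1t]$ with $\cR[\frac1t]\otimes_LD$ and $\check M[\frac1t]$ with $\cR[\frac1t]\otimes_L\check D$. Through the Mellin transform the duality between $\check D$ and $D$ extends to a pairing
\[
[\;,\;]:(\cR^{\psi=0}\otimes_L\check D)\times(\cR^{\psi=0}\otimes_LD)\to\cR_K(\Gamma).
\]
Let $\nabla$ be the element $1$ of $\Lie(\Gamma)=L$. The main theorem is the abstract reciprocity law \cite[Thm.\ 2]{SV}.

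\begin{btheorem}[Theorem \ref{thm:rec} and section \ref{sec:descent}]\label{B}
Let $x\in\cR^{\psi=0}\otimes_L\check D$ and $y\in\cR^{\psi=0}\otimes_LD$. If $y\in M$ and $x\in\check M$, or more generally if $y\in M$ and $\nabla x\in\check M$, then
\[
\frac{q-1}{q}\{\nabla x,y\}^0_{Iw}=[x,y].
\]
\end{btheorem}

The proof in \cite{SV} has two substantial parts. The first is Theorem \ref{A}. It is obtained there (\S\S4.3.5--4.3.7) by letting Banach completions of locally $\Qp$-analytic distribution algebras act, approximating a coordinate on the character variety by Dirac distributions, and estimating its positive and negative powers; Steingart \cite{St} has carried this over to families. The second is an identity between the residue maps of the character varieties of $o_L$ and of $\Gamma$. It is proved (\S4.4 and \S4.5.3) by showing that both sides are invariant under twisting, concluding from Serre duality that they are proportional, and determining the constant from the Mellin transform of a specially constructed element.

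Here one formula does the work of both parts. Annulus by annulus, $M^{\psi=0}$ is induced from an action of $o_L$ on the sections of $M$ over a fixed annulus. This action depends on a parameter $h=\pi^n$, and for $h\to0$ the element $a\in o_L$ acts in the limit as multiplication by $\exp(at)$. We show that for small $h$ the action is conjugate to its limit. For a function $f$ and a basis vector $e$ of $M$ the conjugating operator is
\[
fe\longmapsto\sum_{k\geq0}\frac1{k!}\,\frac{d^kf}{dt^k}\,c_k,\qquad\text{where}\quad c_0=e,\quad c_{k+1}=h(\nabla c_k+kt\,c_{k-1}).
\]
It is close to the identity and hence invertible, which gives Theorem \ref{A}. For $e=dt$ the coefficient $c_k$ is polynomial in $t$ of degree at most $k/2$. Hence all terms with $k\geq1$ are exact forms, and this is the residue identity, constant included.

The passage to a fixed annulus and the idea of treating the action there as a perturbation of multiplication come from \cite[Thm.\ 3.1.1]{KPX} and \cite{SV}, and ultimately from \cite{CC}. The Galois descent and the formal deduction of Theorem \ref{B} from the residue identity follow \cite{SV}. Changes of variable as operators on cyclotomic $(\varphi,\Gamma)$-modules were introduced by Colmez \cite{Co10}, and Taylor series in $d/dt$ on the kernel of $\psi$ were used by Rodrigues Jacinto \cite{RJ} to multiply by characters. What appears to be new is the above operator and its use for the two purposes just described. In \cite[Thm.\ 1]{SV} it is asserted in addition that $M^{\psi=0}$ is free for every $M$. The reciprocity law does not depend on this, and for general $M$ we prove freeness only on each annulus (see Remark \ref{rem:basis}).

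Finally we derive the adjointness formula \cite[Thm.\ 5.2.1]{SV} for the big exponential map $\Omega_{V^*(1),1}$ of \cite{BF} and the regulator map $\cL^0_V$. Here $\fY=\bB$, $\tau=\chi_{cyc}\chi_{LT}^{-1}$, and $\{\;,\;\}_{Iw}$ is the pairing on $\psi$-eigenspaces induced by $\{\;,\;\}^0_{Iw}$.

\begin{btheorem}[Theorem \ref{thm:adjoint}]\label{C}
Let $V^*(1)$ be $L$-analytic and crystalline, and suppose that $\check D=D_{cris,L}(V^*(1))$ satisfies $\Fil^{-1}\check D=\check D$ and $\check D^{\varphi=1}=\check D^{\varphi=\pi^{-1}}=0$. Then
\[
\frac{q-1}{q}\{\Omega_{V^*(1),1}(z),y\}_{Iw}=[z,\cL_V^0(y)]
\]
for all $z\in\cO_L(\bB)^{\psi=0}\otimes_L\check D$ and $y\in D_{LT}(V(\tau^{-1}))^{\psi=1}$.
\end{btheorem}

\section{Notation}

We keep $L$, $o_L$, $\pi$, $q$, $K$, $\fX$, $\bB$ and $\tau$ from the introduction, and we omit the index $L$ from $\varphi$, $\psi$ and $\Gamma$. The disk $\bB$, with coordinate $Z$, carries the structure of a Lubin-Tate group for $\pi$, with endomorphisms $[a]$ for $a\in o_L$ and logarithm $\log_{LT}$. The derivative of $\log_{LT}$ is a unit of $o_L[[Z]]$. We write $\Omega\in\Cp^\times$ for a period of the dual $p$-divisible group as in \cite{ST2}.

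For $u\in o_L^\times$ let $\sigma_u\in\Gamma$ be the element with $\chi_{LT}(\sigma_u)=u$, and let $\Gamma_n=\{\sigma_u:u\in1+\pi^no_L\}$. We fix $n_0\geq1$ such that $\exp:\pi^no_L\to1+\pi^no_L$ is an isomorphism for all $n\geq n_0$. The algebra of $K$-valued locally $L$-analytic distributions on a group $G$ is denoted by $D(G,K)$. The Dirac distributions span a dense subspace of it (\cite[Lem.\ 3.1]{ST1} and extension of scalars).

All radii lie in $p^{\mathbb{Q}}$ and strictly between $|\pi|^{q/(q-1)}$ and $1$. For an interval $I$ of radii we put $I_n:=\{s^{1/q^n}:s\in I\}$. In a sum over cosets the trivial coset is always represented by the neutral element.

\section{\texorpdfstring{$(\varphi_L,\Gamma_L)$}{(phi,Gamma)}-modules over the Robba ring}

Until section \ref{sec:descent} we \textbf{assume that $K=\Cp$}.

\subsection{The Robba ring and its modules}\label{sec:robba}

In this section we collect standard facts. Let $\cO$ be the ring of holomorphic functions on $\bB$ and $\cR^I$ the ring of holomorphic functions on the annulus $|Z|\in I$. For closed $I$ this is a Banach algebra and an integral domain. The Robba ring is the locally convex inductive limit $\cR=\varinjlim_r\cR^{[r,1)}$. Laurent polynomials are dense in $\cR^I$ and in $\cR$.

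By \cite[Thms.\ 2.3 and 3.6]{ST2} the rigid groups $\fX$ and $\bB$ are isomorphic over $K$, and the Fourier transform is a topological isomorphism $D(o_L,K)\cong\cO$. It sends the Dirac distribution at $a$ to the unit
\[
\ev_a:=\exp(at),\qquad\text{where } t:=\Omega\log_{LT}(Z)\in Z\cO .
\]
In particular the $\ev_a$ span a dense subspace of $\cO$. The operators $\varphi(f)=f\circ[\pi]$, $\sigma_u(f)=f\circ[u]$ and $\partial=d/dt$ send $\ev_a$ to $\ev_{\pi a}$, $\ev_{ua}$ and $a\,\ev_a$, respectively. The derivation $\partial$ is bounded on $\cR^I$ for closed $I$.

A $(\varphi,\Gamma)$-module is a free $\cR$-module $M$ of finite rank with commuting continuous semilinear actions of $\varphi$ and $\Gamma$ such that $\varphi(M)$ generates $M$. It is $L$-analytic if the derived action of $\Lie(\Gamma)$ is $L$-linear. \textbf{All $(\varphi,\Gamma)$-modules below are assumed to be $L$-analytic.} Fix a basis $e_1,\dots,e_m$ of $M$. There is a radius $r$ such that the matrices of $\varphi$ and of all $\sigma_u$ lie in $GL_m(\cR^{[r,1)})$, and for $I\subseteq[r,1)$ we put $M^I=\bigoplus_i\cR^Ie_i$. For closed $I$ this is a Banach space for the maximum norm, and the action of $\Gamma$ on it is locally $L$-analytic (\cite[\S2.1]{KR}, \cite[\S\S2.3--2.4]{BSX}). Thus $\nabla$ is a bounded operator on $M^I$ with
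\begin{equation}\label{f:nabla}
\nabla(fx)=t\partial(f)x+f\nabla x,\qquad \sigma_{\exp(b)}x=\exp(b\nabla)x\quad\text{for small $b\in L$.}
\end{equation}

The map $[\pi^n]$ makes the annulus $I_n$ a Galois covering of the annulus $I$, whose group consists of the translations by $\pi^n$-torsion points. The units $\ev_a$, for $a\in o_L/\pi^n$, transform by the $q^n$ different characters of this group. Hence they form a basis of $\cR^{I_n}$ over $\varphi^n(\cR^I)$. As the $\varphi^n(e_i)$ form a basis of $M^{I_n}$, we obtain a topological decomposition
\begin{equation}\label{f:decomp}
M^{I_n}=\bigoplus_{a\in o_L/\pi^n}\ev_a\varphi^n(M^I)
\end{equation}
into copies of $M^I$. The operator $\psi=\pi^{-1}\varphi^{-1}\circ\mathrm{trace}$ is $\frac q\pi\varphi^{-1}$ on the image of $\varphi$, and for $n\geq1$ its kernel is the sum of those summands in \eqref{f:decomp} for which $a$ is a unit.

The differential forms $\Omega^1=\cR\,dt$ form a $(\varphi,\Gamma)$-module with $\varphi(dt)=dt$ and $\sigma_u(dt)=u\,dt$. The residue $\res(\sum a_iZ^idZ)=a_{-1}$ is defined on every annulus, is continuous, and vanishes on exact forms. A substitution $Z\mapsto cZ^k(1+g)$ with $|g|<1$ multiplies it by $k$, as one checks on the forms $Z^idZ$. So it is invariant under $\Gamma$ and under translation by torsion points, and it is multiplied by $q$ under $[\pi]^*=\pi\varphi$. It follows that
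\begin{equation}\label{f:res}
\res(\varphi^n\omega)=(\tfrac q\pi)^n\res(\omega),\qquad \res(\ev_a\varphi^n\omega)=0\quad\text{for $a\notin\pi^no_L$.}
\end{equation}
For $\check M=\Hom_\cR(M,\Omega^1)$ we have the separately continuous and $\Gamma$-invariant pairing
\[
\{\;,\;\}:\check M\times M\to K,\qquad\{x,y\}=\res(x(y)).
\]
Lastly, $\cR$ is selfdual. A continuous linear form $\ell$ on $\cR$ equals $f\mapsto\res(fg\,dt)$ for a unique $g\in\cR$, namely the one with $g\,dt=\sum_i\ell(Z^i)Z^{-i-1}dZ$, and $\ell$ vanishes on $\cO$ if and only if $g\in\cO$.

\subsection{The Robba ring of \texorpdfstring{$\Gamma_L$}{Gamma}}

The isomorphism $a\mapsto\sigma_{\exp(\pi^{n_0}a)}$ from $o_L$ to $\Gamma_{n_0}$ identifies $D(\Gamma_{n_0},K)$ with $\cO$. Therefore $D(\Gamma,K)=K[\Gamma]\otimes_{K[\Gamma_{n_0}]}\cO$, and the Robba ring of $\Gamma$ is
\[
\Lambda:=\cR_K(\Gamma)=K[\Gamma]\otimes_{K[\Gamma_{n_0}]}\cR .
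\]
Likewise we put $\Lambda^{I_{n_0}}:=K[\Gamma]\otimes_{K[\Gamma_{n_0}]}\cR^I$. For $n\geq n_0$ the ring homomorphism $j_n(f):=1\otimes\varphi^{n-n_0}(f)$ sends $\ev_a$ to $\sigma_{\exp(\pi^na)}$ and $t$ to $\pi^n\nabla$. From \eqref{f:decomp} we get
\begin{equation}\label{f:Lambda}
\Lambda^{I_n}=\bigoplus_{\gamma\in\Gamma/\Gamma_n}\gamma\,j_n(\cR^I)\qquad\text{and}\qquad\Lambda=\bigoplus_{\gamma\in\Gamma/\Gamma_n}\gamma\,j_n(\cR).
\end{equation}
Inversion in $\Gamma$ extends to a continuous involution $\lambda\mapsto\lambda^\iota$ of these rings.

\begin{lemma}\label{lem:linear}
Let $X$ and $Y$ be Hausdorff locally convex spaces with separately continuous module structures over $\Lambda$.
\begin{itemize}
\item[i.] Every continuous $K[\Gamma]$-linear map $X\to Y$ is $\Lambda$-linear. In particular the module structure of $X$ is determined by the action of $\Gamma$.
\item[ii.] Every separately continuous $\Gamma$-invariant bilinear form on $X\times Y$ satisfies $\{\lambda x,y\}=\{x,\lambda^\iota y\}$ for all $\lambda\in\Lambda$.
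\end{itemize}
The same holds for $\Lambda^{I_n}$ in place of $\Lambda$.
\end{lemma}

\begin{proof}
In either case the elements $\lambda$ with the asserted property form a closed subalgebra. It contains $\Gamma$ and hence $D(\Gamma,K)$. If it contains a unit of $\Lambda$, then it contains its inverse. So it contains the dense subalgebra $D(\Gamma,K)[j_{n_0}(Z)^{-1}]$.
\end{proof}

\subsection{A differential operator of infinite order}

Let $I\subseteq[r,1)$ be closed, let $n\geq n_0$, and put $h=\pi^n$. For $a\in o_L$ and $x\in M^I$ we have
\begin{equation}\label{f:H}
\sigma_{\exp(ha)}(\ev_1\varphi^nx)=\ev_1\varphi^n(H(a)x),\qquad\text{where } H(a):=\ev_{(\exp(ha)-1)/h}\;\sigma_{\exp(ha)} .
\end{equation}
Hence $H$ is an action of the additive group $o_L$ on $M^I$ by bounded operators. Its derivative at $a=0$ is
\[
A:=t+h\nabla ,
\]
so that $\frac{d}{da}H(a)x=AH(a)x=H(a)Ax$. For each of the basis vectors $e=e_i$ we define $c_k\in M^I$ by
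\begin{equation}\label{f:rec}
c_{-1}=0,\qquad c_0=e,\qquad c_{k+1}=h(\nabla c_k+kt\,c_{k-1}),
\end{equation}
and we consider the series
\[
U_e(f):=\sum_{k\geq0}\frac{\partial^kf}{k!}\,c_k\qquad\text{for $f\in\cR^I$.}
\]

\begin{proposition}\label{prop:U}
For all sufficiently large $n$, depending on $I$, these series converge in the operator norm, the map
\[
U:(\cR^I)^m\to M^I,\qquad(f_i)_i\mapsto\sum_iU_{e_i}(f_i)
\]
is an isomorphism of Banach spaces, and $U\circ\ev_b=H(b)\circ U$ for all $b\in o_L$.
\end{proposition}

\begin{proof}
\textit{Step 1: $U$ is an isomorphism.} Let $C\geq1$ bound the norms of the operators $t$ and $\nabla$ on $M^I$ and $\partial$ on $\cR^I$. Induction on \eqref{f:rec} gives $|c_k|\leq(C|h|^{1/2})^k$. Since $|k!|\geq|p|^k$, the $k$-th term of $U_e$ has operator norm at most $\epsilon^k$, where $\epsilon=C^2|h|^{1/2}/|p|$. For large $n$ we have $\epsilon<1$. Then $U$ converges and differs from the bijective isometry $(f_i)_i\mapsto\sum f_ie_i$ by an operator of norm less than $1$.

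\textit{Step 2: $U\circ t=A\circ U$.} Using $\partial^k(tf)=t\partial^kf+k\partial^{k-1}f$, then \eqref{f:rec}, and then \eqref{f:nabla}, we find
\[
U_e(tf)-tU_e(f)=\sum_{k\geq0}\frac{\partial^kf}{k!}\,c_{k+1}
=h\sum_{k\geq0}\frac1{k!}\big(\partial^k(f)\,\nabla c_k+t\,\partial^{k+1}(f)\,c_k\big)=h\nabla U_e(f).
\]
In particular $A$ is injective, being conjugate to multiplication by $t$.

\textit{Step 3: $U_e(\ev_a)=H(a)e$ for all $a\in o_L$.} Put $E(a)=\ev_{-a}H(a)e$. The Gauss norm of the power series $g(a)=(\exp(ha)-1-ha)/h$ tends to $0$ with $h$. For large $n$ we therefore have, by \eqref{f:nabla},
\[
E(a)=\exp(g(a)t)\exp(ha\nabla)e,
\]
and this is a power series in $a$ which converges for $|a|\leq1$. Its derivative is
\[
E'(a)=\ev_{-a}(A-t)H(a)e=h\,\ev_{-a}\nabla(\ev_aE(a))=h(\nabla+at)E(a).
\]
Differentiating $k$ times at $a=0$ we see that the derivatives $E^{(k)}(0)$ satisfy \eqref{f:rec}. Hence $E(a)=\sum_ka^kc_k/k!$. As $\partial^k\ev_a=a^k\ev_a$, it follows that $U_e(\ev_a)=\ev_aE(a)=H(a)e$.

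\textit{Step 4: Conclusion.} Fix $b\in o_L$ and consider the continuous linear map $\Delta(f)=U_e(\ev_bf)-H(b)U_e(f)$ on $\cR^I$. By Step 3 it vanishes on all $\ev_a$, and hence on $\cO$. By Step 2 it satisfies $\Delta(tf)=A\Delta(f)$. Since $t/Z\in\cO$, we get
\[
A^k\Delta(Z^{-k})=\Delta((t/Z)^k)=0\qquad\text{for all $k\geq0$.}
\]
But $A$ is injective. So $\Delta$ vanishes on all Laurent polynomials, and $\Delta=0$.
\end{proof}

\subsection{The kernel of \texorpdfstring{$\psi_L$}{psi} and the Mellin transform}

For $n$ as in Proposition \ref{prop:U} the decomposition \eqref{f:decomp} gives
\[
(M^{I_n})^{\psi=0}=\bigoplus_{\gamma\in\Gamma/\Gamma_n}\gamma\big(\ev_1\varphi^n(M^I)\big).
\]
By \eqref{f:H} and the proposition, $j_n(f)\mapsto\ev_1\varphi^n(Uf)$ is a $\Gamma_n$-equivariant isomorphism from $j_n(\cR^I)^m$ onto $\ev_1\varphi^n(M^I)$. In view of \eqref{f:Lambda} it extends to a $\Gamma$-equivariant isomorphism of Banach spaces $(\Lambda^{I_n})^m\cong(M^{I_n})^{\psi=0}$. In this way $(M^{I_n})^{\psi=0}$ becomes a free $\Lambda^{I_n}$-module with basis $\ev_1\varphi^n(e_1),\dots,\ev_1\varphi^n(e_m)$. This module structure extends the action of $\Gamma$ and satisfies
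\begin{equation}\label{f:action}
j_n(f)\big(\ev_1\varphi^n(e_i)\big)=\ev_1\varphi^n(U_{e_i}f)\qquad\text{for $f\in\cR^I$.}
\end{equation}

\begin{theorem}\label{thm:action}
\begin{itemize}
\item[i.] The action of $\Gamma$ on $M^{\psi=0}$ extends uniquely to a separately continuous $\Lambda$-module structure. For $I=[r,r^{1/q}]$ and large $n$ it is given on the annulus $I_n$ by \eqref{f:action}.
\item[ii.] The Mellin transform $\fM:\Lambda\to\cR^{\psi=0}$, $\lambda\mapsto\lambda(\ev_1)$, is a topological isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
i. Uniqueness is Lemma \ref{lem:linear}.i. For existence choose $n_1$ such that the above construction applies, for all $n\geq n_1$, both to $I=[r,r^{1/q}]$ and to $S=[r,r]$. The intervals $I_n$ with $n\geq n_1$ cover $J=[r^{1/q^{n_1}},1)$, and $I_{n-1}\cap I_n=S_n$. By Lemma \ref{lem:linear}.i the restriction maps from $I_{n-1}$ and from $I_n$ to $S_n$ respect the module structures. Now $(M^J)^{\psi=0}$ is the closed subspace of $\prod_{n\geq n_1}(M^{I_n})^{\psi=0}$ consisting of the sequences which match on the circles $S_n$, and $\Lambda^J$ has the same description. So $\Lambda^J$ acts continuously on $(M^J)^{\psi=0}$. It remains to pass to the inductive limit over $n_1$.

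ii. For $M=\cR$ and $e_1=1$ the basis vector $\ev_1\varphi^n(1)=\ev_1$ does not depend on $n$. Thus $\lambda\mapsto\lambda(\ev_1)$ is a topological isomorphism on every $I_n$ and every $S_n$, hence on $J$, and hence in the limit.
\end{proof}

\begin{remark}\label{rem:basis}
In general the local basis has to vary with $n$, and the $\ev_1\varphi(e_i)$ need not form a global basis (compare \cite[\S4.3.7]{SV}). For $M=\cR^2$ with $e_1=(1,t)$ and $e_2=(t,1+t^2)$, the relations $t\,\ev_1=\nabla\ev_1$ and $t^2\ev_1=(\nabla^2-\nabla)\ev_1$ show that the vectors $\ev_1\varphi(e_i)$ have determinant $1-\pi^2\nabla$ in $M^{\psi=0}\cong\Lambda^2$. This is not a unit, because $1-ct$ has infinitely many zeros in $\bB$ for every $c\neq0$.
\end{remark}

\subsection{Pairings}

\subsubsection{The residue identity}

In terms of \eqref{f:Lambda} we define a linear form on $\Lambda$, and on the $\Lambda^{I_n}$, by
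\begin{equation}\label{f:rho}
\varrho\Big(\sum_{\gamma\in\Gamma/\Gamma_n}\gamma\,j_n(f_\gamma)\Big):=\frac{q-1}{q}\Big(\frac q\pi\Big)^n\res(f_1\,dt).
\end{equation}
By \eqref{f:res} it does not depend on $n$. The factor in front equals $[\Gamma:\Gamma_n]\pi^{-n}$, so that $\varrho(\lambda)$ is the residue of $\lambda\,d\nabla$ on the character variety of $\Gamma$, normalized as in \cite[\S4.5.2]{SV}.

\begin{theorem}\label{thm:residue}
For every $\lambda\in\Lambda$ we have $\res\big(\ev_{-1}\cdot\lambda(\ev_1dt)\big)=\frac{q}{q-1}\varrho(\lambda)$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{thm:action}.i to $M=\Omega^1$ with the basis $e=dt=\varphi^n(dt)$ and compute both sides on an annulus $I_n$ with $n$ large. There we may assume that $\lambda=\sigma_uj_n(f)$, where $f\in\cR^I$ and either $u=1$ or $u\notin1+\pi^no_L$. By \eqref{f:action} we have
\[
\ev_{-1}\cdot\lambda(\ev_1dt)=\ev_{u-1}\,\varphi^n(\sigma_uU_ef).
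\]
For $u\neq1$ both sides of the assertion vanish, by \eqref{f:res} and \eqref{f:rho}. For $u=1$ the same formulas reduce it to
\[
\res(U_ef)=\res(f\,dt).
\]
Since $\nabla(t^idt)=(i+1)t^idt$, the recursion \eqref{f:rec} shows that $c_k=P_k(t)\,dt$ with a polynomial $P_k$ of degree at most $k/2$. For $k\geq1$ integration by parts therefore gives
\[
\res\big(\partial^k(f)\,P_k(t)\,dt\big)=(-1)^k\res\big(f\,P_k^{(k)}(t)\,dt\big)=0 .
\]
The remaining term of $U_ef$ is $f\,dt$.
\end{proof}

\subsubsection{The Iwasawa pairings}

By \eqref{f:Lambda} and the selfduality of $\cR$, every continuous linear form on $\Lambda$ is $\nu\mapsto\varrho(\nu\mu)$ for a unique $\mu\in\Lambda$, and it vanishes on $D(\Gamma,K)$ if and only if $\mu\in D(\Gamma,K)$. For $x\in\check M^{\psi=0}$ and $y\in M^{\psi=0}$ we may therefore define $\{x,y\}^0_{Iw}\in\Lambda$ by
\begin{equation}\label{f:Iw}
\varrho\big(\nu\,\{x,y\}^0_{Iw}\big)=\{\nu x,y\}\qquad\text{for all $\nu\in\Lambda$.}
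\end{equation}
For $x\in\check M^{\psi=q/\pi}$ and $y\in M^{\psi=1}$ the elements $x'=(1-\varphi)x$ and $y'=(1-\frac\pi q\varphi)y$ are killed by $\psi$, and one puts
\[
\{x,y\}_{Iw}:=\{x',y'\}^0_{Iw}.
\]
This element lies in $D(\Gamma,K)$. Indeed, by \eqref{f:res} the image of $\varphi$ is orthogonal to the kernel of $\psi$, so that
\[
\{x,y\}=\{\varphi x,\tfrac\pi q\varphi y\}+\{x',y'\}=\{x,y\}+\{x',y'\}.
\]
Applying this to the $\Gamma$-translates of $x$ we get $\{\nu x',y'\}=0$ for $\nu\in\Gamma$, and by continuity for $\nu\in D(\Gamma,K)$.

\subsubsection{The abstract reciprocity formula}

Let $D$ be a finite dimensional $L$-vector space with an automorphism $\varphi$ and trivial $\Gamma$-action. We \textbf{assume} given a $\varphi$- and $\Gamma$-equivariant identification
\begin{equation}\label{f:comp}
M[\tfrac1t]=\cR[\tfrac1t]\otimes_LD .
\end{equation}
Dually $\check M[\frac1t]=\cR[\frac1t]\otimes_L\check D$, where $\check D:=\frac{dt}{t}\otimes D^*$. Let $(v_i)$ be a basis of $D$ with dual basis $(v_i^*)$. By Theorem \ref{thm:action}.ii, and since $\ev_{-1}=\sigma_{-1}\ev_1$, any $x\in\cR^{\psi=0}\otimes_L\check D$ and $y\in\cR^{\psi=0}\otimes_LD$ can be written uniquely as
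\begin{equation}\label{f:xy}
x=\sum_i\lambda_i(\ev_1)\,\frac{dt}{t}\otimes v_i^*,\qquad y=\sum_i\mu_i^\iota(\ev_{-1})\otimes v_i\qquad\text{with $\lambda_i,\mu_i\in\Lambda$.}
\end{equation}
The crystalline pairing of \cite[\S4.5.5]{SV} is $[x,y]:=\sum_i\lambda_i\mu_i$.

\begin{theorem}\label{thm:rec}
If $\nabla x\in\check M$ and $y\in M$, then $\frac{q-1}{q}\{\nabla x,y\}^0_{Iw}=[x,y]$.
\end{theorem}

\begin{proof}
The differential $d:\cR\to\Omega^1$ is continuous, commutes with $\Gamma$ and respects the decompositions \eqref{f:decomp}. By Lemma \ref{lem:linear}.i it is $\Lambda$-linear on $\cR^{\psi=0}$. Since $\Gamma$ fixes $\check D$ and $\nabla(f)\frac{dt}t=df$, we obtain
\[
\nabla x=\sum_i\lambda_i(\ev_1dt)\otimes v_i^*.
\]
Choose $k\geq0$ such that the $(\varphi,\Gamma)$-module $M'=t^{-k}\Omega^1\otimes_LD^*$ contains $\check M$. The inclusion $\check M\to M'$ and the maps $\Omega^1\to M'$, $\omega\mapsto\omega\otimes v_i^*$, preserve the kernels of $\psi$, the latter because $\varphi$ is bijective on $D^*$. By the same lemma they are $\Lambda$-linear on these kernels. Hence $\nu\nabla x=\sum_i\nu\lambda_i(\ev_1dt)\otimes v_i^*$ for every $\nu\in\Lambda$. Lemma \ref{lem:linear}.ii and Theorem \ref{thm:residue} now give
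\[
\{\nu\nabla x,y\}=\sum_i\{\nu\lambda_i(\ev_1dt),\mu_i^\iota(\ev_{-1})\}
=\sum_i\{\nu\lambda_i\mu_i(\ev_1dt),\ev_{-1}\}=\frac{q}{q-1}\varrho(\nu[x,y]).
\]
By \eqref{f:Iw} this is the assertion.
\end{proof}

\subsection{Descent}\label{sec:descent}

Now let $K$ be arbitrary, and let $M_K$ be a $(\varphi,\Gamma)$-module over $\cR_K(\fX)$. We keep writing $\cR$ and $\Lambda$ for the rings over $\Cp$, and we put $M=\cR\otimes_{\cR_K(\fX)}M_K$. The group $G$ of continuous $K$-automorphisms of $\Cp$ acts on $\cR=\cR_{\Cp}(\fX)$, $\Lambda$ and $M$ through the scalars. By the Ax--Sen--Tate theorem $\Cp^G=K$. Since an affinoid $K$-algebra $B$ has a Schauder basis, it follows that $(\Cp\widehat\otimes_KB)^G=B$, and therefore (cf.\ \cite[\S2.1]{BSX})
\[
\cR^G=\cR_K(\fX),\qquad\Lambda^G=\cR_K(\Gamma),\qquad M^G=M_K .
\]
The functions $\ev_a$ and $t$ on $\fX$ and the operators $\varphi$ and $\sigma_u$ are defined over $L$, so $G$ also commutes with $\psi$. In the coordinate $Z$ an element $g\in G$ acts on the coefficients and substitutes $[\tau(g)^{-1}](Z)$ for $Z$ (\cite[\S3]{ST2}). Hence $G$ commutes with $\res$ and with $\varrho$. Finally $(\lambda,x)\mapsto g^{-1}(g(\lambda)\,g(x))$ is a separately continuous $\Lambda$-module structure on $M^{\psi=0}$ which extends the action of $\Gamma$. By Theorem \ref{thm:action}.i it is the original one.

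Thus the action of $\Lambda$, the Mellin transform and the pairing $\{\;,\;\}^0_{Iw}$ are $G$-equivariant, and so is $[\;,\;]$. On $G$-invariants they induce the corresponding maps over $K$. The Iwasawa pairing over $K$ is still characterized by \eqref{f:Iw} with $\nu\in\cR_K(\Gamma)$, because these $\nu$ span a dense subspace of $\Lambda$ (\cite[\S2.1]{BSX}). This proves Theorem \ref{A} for $\fY=\fX$. It also proves Theorem \ref{thm:rec} over $K$ whenever \eqref{f:comp} is defined over $K$. If $\Omega\in K$, then $\cR_K(\bB)=\cR_K(\fX)$, so that the case $\fY=\bB$ is included.

It remains to specialize to Galois representations. Let $W$ be $L$-analytic and crystalline, and let $M_K$ be its $(\varphi,\Gamma)$-module over $\cR_K(\fY)$ (\cite{Be16}, \cite{BSX}). The comparison theorem of \cite[\S\S2.2, 3.3]{KR} for $\bB$, and of \cite[\S\S3.4--3.5]{BSX} for $\fX$, provides an identification \eqref{f:comp} with $D=D_{cris,L}(W)$ which is compatible with tensor products and duals. For $L(\chi_{LT})$, whose module is $\Omega^1$, the standard basis of $D_{cris,L}$ corresponds to $d\log_{LT}/\log_{LT}=dt/t$. Hence $\check D=D_{cris,L}(W^*(\chi_{LT}))$, and Theorem \ref{B} follows.

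\section{Application}

In this section we work over $\bB$, and pairings are formed after extending scalars to $\Cp$. Let $V$ be an $L$-linear representation of $G_L$ such that $V^*(1)$ is $L$-analytic and crystalline. We put
\[
W=V(\tau^{-1}),\qquad M=\Drig(W),\qquad D=D_{cris,L}(W),
\]
so that $\check M=\Drig(V^*(1))$ and $\check D=D_{cris,L}(V^*(1))$. We \textbf{assume that $\Fil^{-1}\check D=\check D$}, which is equivalent to $\Fil^1D=0$.

\subsection{The regulator map}

Let $T\subseteq W$ be a $G_L$-stable lattice and $D_{LT}(T)$ its \'etale $(\varphi,\Gamma)$-module over the $\pi$-adic completion $\mathbf{A}_L$ of $o_L((Z))$, so that $D_{LT}(W)=D_{LT}(T)[\frac1\pi]$. Put $Q=\varphi(Z)/Z$. By \cite[\S\S2.2, 3.3]{KR} there is a finitely generated free $o_L[[Z]]$-submodule $N\subseteq D_{LT}(T)$ such that
\[
D_{LT}(T)=\mathbf{A}_L\otimes N,\qquad M=\cR_L(\bB)\otimes N,\qquad(\varphi^*N)[\tfrac1Q]=N[\tfrac1Q],
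\]
where $\varphi^*N$ is the $o_L[[Z]]$-span of $\varphi(N)$. In that construction $\cO_L(\bB)\otimes N$ consists of $D$-valued meromorphic functions on $\bB$, and a pole of order $j\geq1$ is allowed only if $\Fil^jD\neq0$. Under our assumption we therefore have
\begin{equation}\label{f:incl}
M\subseteq\cR_L(\bB)\otimes_LD\qquad\text{and, dually,}\qquad\log_{LT}\cdot\,\cR_L(\bB)\otimes_L\check D\subseteq\check M .
\end{equation}
The next lemma is a condensed form of an argument of Berger \cite[App.\ A]{Be03}; see also \cite[\S3.3]{SV}.

\begin{lemma}\label{lem:psi}
$D_{LT}(T)^{\psi=1}\subseteq N[\frac1Z]$, and hence $D_{LT}(W)^{\psi=1}\subseteq M^{\psi=1}$.
\end{lemma}

\begin{proof}
Choose $s\geq0$ with $Q^sN\subseteq\varphi^*N$. After replacing $N$ by $Z^{-s}N$ we have $N\subseteq\varphi^*N$. Since $\psi$ preserves $o_L[[Z]]$ (\cite[Rem.\ 3.2]{SV16}), it follows that $\psi(\varphi(Z)^{-k}N)\subseteq Z^{-k}N$ for all $k\geq0$. As $Z$ divides $\varphi(Z)$, the operator $\psi$ acts on $P=D_{LT}(T)/Z^{-1}N$. As $\varphi(Z)\equiv Z^q\bmod\pi$, it is locally nilpotent on $P/\pi P$. But $P$ is $\pi$-torsion free and $\pi$-adically separated, so $P^{\psi=1}=0$.
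\end{proof}

By \eqref{f:incl} we may define
\[
\cL^0_V:M^{\psi=1}\to\cR_L(\bB)^{\psi=0}\otimes_LD,\qquad y\mapsto(1-\tfrac\pi q\varphi)y .
\]
Its restriction to $D_{LT}(W)^{\psi=1}$ is the regulator map of \cite[\S5.1]{SV}.

\subsection{Adjointness to the big exponential map}

We \textbf{assume in addition that $\check D^{\varphi=1}=\check D^{\varphi=\pi^{-1}}=0$}. By \cite[Lem.\ 3.5.1]{BF} every $z\in\cO_L(\bB)^{\psi=0}\otimes_L\check D$ is then of the form $z=(1-\varphi)w$ with $w\in(\cO_L(\bB)\otimes_L\check D)^{\psi=q/\pi}$. The big exponential map is defined by $\Omega_{V^*(1),1}(z):=\nabla w$. By \eqref{f:nabla} and \eqref{f:incl} this element lies in $\check M^{\psi=q/\pi}$, and $\nabla z$ lies in $\check M$. In view of Lemma \ref{lem:psi} the following result contains Theorem \ref{C}.

\begin{theorem}\label{thm:adjoint}
For all $z\in\cO_L(\bB)^{\psi=0}\otimes_L\check D$ and $y\in M^{\psi=1}$ we have
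\[
\frac{q-1}{q}\{\Omega_{V^*(1),1}(z),y\}_{Iw}=[z,\cL^0_V(y)]\qquad\text{in $D(\Gamma,\Cp)$.}
\]
Moreover $\cL^0_V$ takes values in $\cO_L(\bB)^{\psi=0}\otimes_LD$.
\end{theorem}

\begin{proof}
Since $\nabla$ commutes with $\varphi$, we have $\{\nabla w,y\}_{Iw}=\{\nabla z,\cL^0_V(y)\}^0_{Iw}$. The formula is therefore Theorem \ref{thm:rec} for the pair $(z,\cL^0_V(y))$.

It shows that $[z,\cL^0_V(y)]$ lies in the closed subspace $D(\Gamma,\Cp)$ of $\Lambda$. By linearity and continuity this remains true for all $z\in\cO_{\Cp}(\bB)^{\psi=0}\otimes_L\check D$. Taking $z=\ev_1\frac{dt}t\otimes v_i^*$ we see that the coordinates $\mu_i$ of $\cL^0_V(y)$ in \eqref{f:xy} lie in $D(\Gamma,\Cp)$. Hence the functions $\mu_i^\iota(\ev_{-1})$ are holomorphic on $\bB$.
\end{proof}

\end{document}
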